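\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Rs}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A residue proof of Kalla's degeneration of Fay's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kalla's degeneration of Fay's trisecant identity,
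including the formulas for its two constants. Up to a non-zero factor, the left
hand side of the identity is the residue of a meromorphic differential with only
one pole. The differential is provided by the classical theorems of Abel and
Riemann. Neither the trisecant identity nor Baker-Akhiezer functions are used.
\end{abstract}

\tableofcontents

\section{Introduction}

Fay's trisecant identity \cite{Fay} is a three-term relation for the theta
function $\Theta$ of a compact Riemann surface of genus $g>0$. In terms of the
Abel map $\mu$, it attaches to four distinct points $a_1,a_2,a_3,b$ non-zero
constants $\gamma_1,\gamma_2,\gamma_3$ such that
\begin{equation}
\sum_{(j,l,m)}\gamma_j\,\Theta\big(\z-\mu(a_j)\big)\,
\Theta\big(\z+\mu(b)-\mu(a_l)-\mu(a_m)\big)=0,\qquad \z\in\C^g,
\label{Fay}
\end{equation}
where $(j,l,m)$ runs over the cyclic permutations of $(1,2,3)$. When the points
merge, (\ref{Fay}) turns into differential relations, from which Mumford
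\cite{Mum} obtained solutions of several soliton equations.

Following this approach, Kalla \cite[Theorem 2.1]{Kalla} proved that for two
distinct points $a,b$ and $\rr=\mu(b)-\mu(a)$,
\begin{equation}
D'_a\ln\frac{\Theta(\z+\rr)}{\Theta(\z)}
+D_a^2\ln\frac{\Theta(\z+\rr)}{\Theta(\z)}
+\Big(D_a\ln\frac{\Theta(\z+\rr)}{\Theta(\z)}-K_1\Big)^2
+2\,D_a^2\ln\Theta(\z)+K_2=0.
\label{Kalla intro}
\end{equation}
Here $D_a,D'_a$ are directional derivatives attached to the point $a$, and
$K_1,K_2$ are explicit constants. She applied (\ref{Kalla intro}) to the
Davey-Stewartson equations and to the multi-component nonlinear Schr\"odinger
equation.

Two ways of reaching (\ref{Kalla intro}) are known. The first goes through the
trisecant identity. In \cite{Kalla} that identity is differentiated three times,
two limits are taken, and a reflected copy of the result is subtracted. The left
hand side of (\ref{Kalla intro}) is then shown to have zero derivative in $g$
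independent directions. Klein and Pillet \cite{KP} repeat this argument by means
of Taylor expansions. Geometrically, a relation of the form (\ref{Kalla intro})
describes a flex of the Kummer variety, which can also be obtained directly as a
limit of trisecants (see \cite{Wel,AKM}). In all these versions, (\ref{Fay}) has
to be proved first.

The second way goes through the non-stationary Schr\"odinger equation. With
unspecified constants, (\ref{Kalla intro}) says that Krichever's Baker-Akhiezer
function \cite{Kr77} solves this equation (see \cite[Theorem 1.1]{Kr05}). Here
one needs the normalized differentials of the second kind and their periods, the
theta-functional formula for the Baker-Akhiezer function, and its uniqueness. The
constants come out as Abelian integrals, which must still be converted into theta
functions.

The result of the present paper is a direct proof which needs neither of these
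theories. The quasi-periodicity factors of the product
$\Theta(\z+\rr+\y)\,\Theta(\z-\y)$ in the variable $\y$ do not depend on $\z$.
After restriction to the surface, all these products can therefore be turned, by
one and the same factor, into differentials with a triple pole at $a$ and no other
pole. The vanishing of the residue at $a$ is (\ref{Kalla intro}), term by term.
The same residue, taken for an odd theta function, is the formula for $K_1$.
Besides the residue theorem we use only Abel's theorem and Riemann's theorem on
the zeros of $\Theta$, which lie at the base of both earlier approaches. The proof
involves no prime form, no limit of merging points and no uniqueness theorem.

The tools are not new. The closest earlier argument is the residue proof that
Baker-Akhiezer functions satisfy the bilinear relation of the Kyoto school
\cite{JM}; it is reviewed by Zabrodin in \cite[Section 3.2]{Zab}. There the poles
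of the Baker-Akhiezer function and of its dual are cancelled by the zeros of a
differential with a double pole. We borrow this device, with the divisor $3a-b$ in
place of $2a$ and without time variables or essential singularities. In the
language of \cite{JM}, (\ref{Kalla intro}) is a form of the first equation of the
modified KP hierarchy. The linear equivalence behind our differential is the
confluent case of the condition for a trisecant which appears in the work of
Oxbury, Pauly and Previato \cite[proof of Theorem 2.1]{OPP}. Our contribution is
the reduction of Kalla's theorem, constants included, to one residue.

Section 2 fixes the notation, states the two classical theorems and gives the
proof. Section 3 makes the link with the Schr\"odinger equation explicit.

\section{Kalla's degeneration of Fay's identity}

We keep the normalizations of \cite{Kalla}, so that the formulas can be compared
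directly.

\subsection{Theta functions}

On a compact Riemann surface $\Rs_g$ of genus $g>0$, fix a canonical homology
basis $\{\mathcal A_j,\mathcal B_j\}_{j=1}^g$. Let
$\omega=(\omega_1,\ldots,\omega_g)$ be the holomorphic differentials with
$\int_{\mathcal A_l}\omega_j=2\ii\pi\delta_{jl}$, and let $\B$ be their matrix of
$\mathcal B$-periods. For a characteristic $\delta=[\delta'\delta'']$ with
$\delta',\delta''\in\{0,\frac12\}^g$, put
\[
\Theta[\delta](\z)=\sum_{\mathbf m\in\Z^g}\exp\left\{
\tfrac12\langle\B(\mathbf m+\delta'),\mathbf m+\delta'\rangle
+\langle\mathbf m+\delta',\z+2\ii\pi\delta''\rangle\right\},
\]
where $\langle\y,\z\rangle=\sum_jy_jz_j$. The function $\Theta=\Theta[0]$ is even,
and $\delta$ is called odd if $\Theta[\delta]$ is an odd function. For
$\N,\M\in\Z^g$ one has
\begin{equation}
\Theta[\delta](\z+2\ii\pi\N+\B\M)=\pm\,\Theta[\delta](\z)\,
\exp\left\{-\tfrac12\langle\B\M,\M\rangle-\langle\z,\M\rangle\right\},
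\label{quasi}
\end{equation}
with a sign which depends only on $\delta$, $\N$ and $\M$.

Fix a point $a\in\Rs_g$ and a local parameter $k$ vanishing at $a$. We take $a$ as
the base point of the Abel map $\mu(p)=\int_a^p\omega$. Extended to divisors by
linearity, $\mu$ takes values in the Jacobian $J=\C^g/(2\ii\pi\Z^g+\B\Z^g)$. Near
$a$ we always use the branch with $\mu(a)=0\in\C^g$, and write
\[
\omega=\big(\mathbf V_a+\mathbf W_a\,k+O(k^2)\big)\ud k,\qquad
\mu=\mathbf V_a\,k+\tfrac12\mathbf W_a\,k^2+O(k^3).
\]
Put $D_a=\langle\mathbf V_a,\nabla\rangle$ and
$D'_a=\langle\mathbf W_a,\nabla\rangle$. For a function $f$ holomorphic near
$\z\in\C^g$, Taylor's formula gives
\begin{equation}
f(\z\pm\mu)=f(\z)\pm k\,D_af(\z)+\tfrac12k^2\,(D_a^2\pm D'_a)f(\z)+O(k^3).
\label{Taylor}
\end{equation}

\subsection{The theorems of Abel and Riemann}

We quote two textbook results (see \cite[Chapter I]{Fay} or
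\cite[Chapters III and VI]{FK}).

\medskip\noindent
\textbf{Abel's theorem.} \textit{A divisor of degree zero is the divisor of a
meromorphic function if and only if its image in $J$ is zero.}

\medskip\noindent
\textbf{Riemann's theorem.} \textit{There is a point $\Delta\in J$, the vector of
Riemann constants, with the following properties. If $\Theta(\mathbf e)\neq0$, the
divisor of zeros of $p\mapsto\Theta(\mu(p)-\mathbf e)$ has degree $g$ and image
$\mathbf e-\Delta$ in $J$. The divisor of a non-zero holomorphic differential has
degree $2g-2$ and image $-2\Delta$.}

\subsection{The identity and its proof}

\begin{theorem}[Kalla]\label{main}
Let $a,b\in\Rs_g$ be distinct, and let $\rr=\int_a^b\omega$ along any path. There
are constants $K_1,K_2$ such that, as an identity between meromorphic functions
of $\z\in\C^g$,
\begin{equation}
D'_a\ln\frac{\Theta(\z+\rr)}{\Theta(\z)}
+D_a^2\ln\frac{\Theta(\z+\rr)}{\Theta(\z)}
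+\Big(D_a\ln\frac{\Theta(\z+\rr)}{\Theta(\z)}-K_1\Big)^2
+2\,D_a^2\ln\Theta(\z)+K_2=0.
\label{identity}
\end{equation}
With $\delta$ any odd characteristic, they are given by
\begin{align}
K_1&=\frac12\,\frac{D'_a\Theta[\delta](0)}{D_a\Theta[\delta](0)}
+D_a\ln\Theta[\delta](\rr),\label{K1}\\
K_2&=-D'_a\ln\Theta(\rr)-D_a^2\ln\Theta(\rr)-D_a^2\ln\Theta(0)
-\big(D_a\ln\Theta(\rr)-K_1\big)^2,\label{K2}
\end{align}
whenever these expressions are defined, that is, when
$D_a\Theta[\delta](0)\,\Theta[\delta](\rr)\neq0$ for (\ref{K1}) and when
$\Theta(0)\,\Theta(\rr)\neq0$ for (\ref{K2}).
\end{theorem}

\begin{proof}
Consider the following entire functions of $\y\in\C^g$:
\[
F_{\z}(\y)=\Theta(\y+\rr+\z)\,\Theta(\y-\z),\qquad
G(\y)=\Theta[\delta](\y+\rr)\,\Theta[\delta](\y).
\]
In each product the two arguments add up to $2\y+\rr$. By (\ref{quasi}), $G$ and
all the $F_{\z}$ therefore obey the same law
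\begin{equation}
F(\y+2\ii\pi\N+\B\M)=F(\y)\,
\exp\left\{-\langle\B\M,\M\rangle-\langle2\y+\rr,\M\rangle\right\}.
\label{law}
\end{equation}

\begin{lemma}\label{res}
There are constants $K_1,K_2$ such that, for every entire function $F$ satisfying
(\ref{law}), the coefficient of $k^2$ in the expansion of
$F(\mu)\exp\{-K_1k+\frac12K_2k^2\}$ at $a$ is zero.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{res}.}
Choose $\w\in\C^g$ with $\Theta(\w)\,\Theta(\w+\rr)\neq0$, and let $\mathcal D$ be
the divisor of zeros of $F_{\w}(\mu)$ on $\Rs_g$. By Riemann's theorem, applied to
$\mathbf e=-\w-\rr$ and to $\mathbf e=\w$, it has degree $2g$ and image
$-\rr-2\Delta$. So $\mathcal D+b-3a$ has degree $2g-2$ and image $-2\Delta$, like
the divisor of $\omega_1$. By Abel's theorem, we can multiply $\omega_1$ by a
meromorphic function to get a differential $\Omega$ with divisor
$\mathcal D+b-3a$.

By (\ref{law}), the quotient $F(\mu)/F_{\w}(\mu)$ is a single-valued meromorphic
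function on $\Rs_g$, and its poles are bounded by $\mathcal D$. Its product with
$\Omega$ thus has no pole outside $a$, and the residue theorem gives
\begin{equation}
\operatorname*{Res}_{a}\ F(\mu)\,\frac{\Omega}{F_{\w}(\mu)}=0.
\label{residue}
\end{equation}
The factor $\Omega/F_{\w}(\mu)$ does not depend on $F$. Its divisor is $b-3a$ with
$b\neq a$, so near $a$ it can be written as
\[
\frac{\Omega}{F_{\w}(\mu)}
=c\,\exp\left\{-K_1k+\tfrac12K_2k^2+O(k^3)\right\}\frac{\mathrm dk}{k^3},
\qquad c\neq0.
\]
This defines $K_1$ and $K_2$, and the residue in (\ref{residue}) is $c$ times the
coefficient in the lemma. \hfill$\square$

\medskip
Take first $F=F_{\z}$, where $\Theta(\z)\,\Theta(\z+\rr)\neq0$, and put
$L=\ln\big(\Theta(\z+\rr)/\Theta(\z)\big)$. Since $\Theta$ is even,
$F_{\z}(\mu)=\Theta(\z+\rr+\mu)\,\Theta(\z-\mu)$. Formula (\ref{Taylor}) for
$f=\ln\Theta$ yields
\[
F_{\z}(\mu)=F_{\z}(0)\,\exp\left\{k\,D_aL
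+\tfrac12k^2\big(D'_aL+D_a^2L+2\,D_a^2\ln\Theta(\z)\big)+O(k^3)\right\}.
\]
The coefficient of $k^2$ in $\exp\{\alpha k+\frac12\beta k^2\}$ is
$\frac12(\alpha^2+\beta)$. Hence the lemma reads
\[
(D_aL-K_1)^2+D'_aL+D_a^2L+2\,D_a^2\ln\Theta(\z)+K_2=0,
\]
which is (\ref{identity}). Its value at $\z=0$ is (\ref{K2}), because the first
derivatives of the even function $\Theta$ vanish at the origin.

Take now $F=G$. The odd function $\Theta[\delta]$ and its second derivatives
vanish at the origin, so (\ref{Taylor}) yields
\[
G(\mu)=D_a\Theta[\delta](0)\,\Theta[\delta](\rr)
\left[k+\left(\frac12\,\frac{D'_a\Theta[\delta](0)}{D_a\Theta[\delta](0)}
+D_a\ln\Theta[\delta](\rr)\right)k^2+O(k^3)\right].
\]
After multiplication by $1-K_1k+O(k^2)$, the coefficient of $k^2$ must vanish by
the lemma. This is (\ref{K1}).
\end{proof}

\begin{remark}
The non-vanishing conditions in Theorem \ref{main} are implicit in \cite{Kalla},
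since (\ref{K1}) and (\ref{K2}) have no meaning without them. Identity
(\ref{identity}) itself has been proved for every surface and every pair
$a\neq b$. Multiplied by $\Theta(\z)\,\Theta(\z+\rr)$, it becomes a relation
between entire functions, valid at every $\z\in\C^g$.
\end{remark}

\begin{remark}
The proof also shows in what sense (\ref{identity}) is a degeneration of
(\ref{Fay}). If $3a$ is replaced by $a_1+a_2+a_3$, and $\rr$ by
$\mu(b)-\mu(a_1)-\mu(a_2)-\mu(a_3)$, the triple pole splits into three simple
poles. For $F=F_{\z}$, the sum of the three residues is the left hand side of
(\ref{Fay}).
\end{remark}

\section{Algebro-geometric solutions of the linear Schr\"odinger equation}

Krichever's solutions \cite{Kr77}, in the form used in \cite{Kalla}, now follow
by differentiation.

\begin{corollary}
Let $\mathbf d\in\C^g$ and $\mathbf Z=\ii\mathbf V_a\,x+\ii\mathbf W_a\,t$.
Wherever $\Theta(\mathbf Z-\mathbf d)\neq0$, the functions
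\[
\psi=\frac{\Theta(\mathbf Z-\mathbf d+\rr)}{\Theta(\mathbf Z-\mathbf d)}\,
\exp\{\ii(-K_1x+K_2t)\},\qquad
u=\partial_x^2\ln\Theta(\mathbf Z-\mathbf d)
\]
satisfy $\ii\,\psi_t+\psi_{xx}+2u\,\psi=0$.
\end{corollary}

\begin{proof}
Put $\z=\mathbf Z-\mathbf d$ and define $L$ as above. Where $\psi\neq0$,
\[
\ii\,\frac{\psi_t}{\psi}=-D'_aL-K_2,\qquad
\frac{\psi_{xx}}{\psi}=-D_a^2L-(D_aL-K_1)^2,\qquad
2u=-2\,D_a^2\ln\Theta(\z).
\]
These three quantities add up to zero by (\ref{identity}). At the zeros of $\psi$
the equation follows by continuity in $\mathbf d$.
\end{proof}

\end{document}
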